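# Homogenisation of evolving colloids: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiedemann and Peter homogenised a diffusion equation outside periodically placed balls whose radii are driven by the solution. Their proof maps the pores to a periodic domain, homogenises the transformed equation, and maps the result back. We pass to the limit in the original equation, in four short steps. We also settle two clauses that were stated without proof. The gradients converge strongly exactly when the initial data do. The limit problem has a unique solution in dimensions $N\le4$, and an example shows that this clause is false for every $N\ge5$.

## 1. Introduction

**Known results.** The theorem in question consists of Theorems 5.1 and 5.2 of Wiedemann and Peter [WP]. All references to [WP] are to the arXiv version of May 2022. Gahn and Pop [GP] treated a closely related model with more regular data. Gahn, Peter, Pop and Wiedemann [GPPW] added Stokes flow and simplified the compactness step of [GP]. Eden [E] treats a membrane problem in which the inclusions change shape.

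All these proofs pass to the limit on a periodic reference domain, following [P, W]. Eden and Höfer [EH] work in the moving geometry, but in a dilute regime and by a relative-energy method with correctors.

**What is new.** Section 3 proves the convergence theorem without transforming the domain. Let $\chi_\varepsilon$ be the indicator of the pores and $u_\varepsilon$ the concentration. The weak formulation already bounds $\partial_t(\chi_\varepsilon u_\varepsilon)$ in the fixed space $L^2(0,T;H^1(\Omega)')$. Expanding one square then gives strong convergence of $u_\varepsilon$, before the radii are known to converge. This removes the following parts of [WP]:

- the uniform estimates for the transformations and the convergence of their Jacobians;
- the time-shift estimate and Simon's compactness criterion;
- the two-scale transformation rules of [W];
- the transformed limit problem and its back-transformation.

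Section 4 gives a short proof of well-posedness at fixed $\varepsilon$. It uses a change of variables, but no uniform estimate for it. Sections 3 and 4 together replace the proof in [WP].

The rest of the paper concerns two clauses that [WP] states but does not prove. Strong convergence of the gradients is stated, but only weak convergence is derived. Uniqueness for the limit problem is referred to a "similar" fixed-point argument. Section 5 proves both clauses where they are true. The appendix, which the proof does not use, shows that the restriction on the dimension is necessary.

**Credit.** Step 2 below is compensated compactness in the style of [L, Lemma 5.1] and [M]; see [COT] for its use in fixed perforated domains. The extension across holes goes back to [CS]. Step 3 follows [WP]. Obtaining strong convergence from energies is classical [A].

## 2. The theorem

Let $N\ge2$, let $Y=(0,1)^N$ have centre $y_c$, and let $R=[r_{\min},r_{\max}]\subset(0,\frac12)$. Put
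$$Y_r=Y\setminus\overline{B_r(y_c)},\qquad \theta(r)=|Y_r|,\qquad s(r)=|\partial B_r|=-\theta'(r).$$
For each $\varepsilon$ in a sequence tending to $0$, the fixed set $\Omega$ is the interior of a finite union of cells $\varepsilon(k+\overline Y)$, $k\in\mathbb Z^N$. Write $Q=(0,T)\times\Omega$, $V=H^1(\Omega)$, and $\|\cdot\|$ for the spatial $L^2$ norm. Rellich's theorem and the Sobolev and Nash inequalities hold on $\Omega$, because they hold on a cube.

The unfolding $\mathcal T_\varepsilon v(x,y)=v(\varepsilon\lfloor x/\varepsilon\rfloor+\varepsilon y)$ is an isometry from $L^2(\Omega)$ into $L^2(\Omega\times Y)$, and $\mathcal T_\varepsilon v\to v$ for fixed $v$. Weak or strong two-scale convergence means weak or strong $L^2$ convergence of the unfolded functions.

**Microscopic problem.** The radius $r_\varepsilon(t,x)\in R$ is Lipschitz in $t$ and constant on each cell. Cell $k$ contains the closed ball with centre $\varepsilon(k+y_c)$ and radius $\varepsilon r_\varepsilon$. Its boundary is $\Gamma_{\varepsilon,k}(t)$, and $\Gamma_\varepsilon=\bigcup_k\Gamma_{\varepsilon,k}$. The complement of the balls is $\Omega_\varepsilon(t)$, with indicator $\chi_\varepsilon$.

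A solution is a pair with $u_\varepsilon\in L^2(0,T;H^1(\Omega_\varepsilon(t)))$ such that
$$\int_Q\chi_\varepsilon\big(-u_\varepsilon\varphi_t+D\nabla u_\varepsilon\cdot\nabla\varphi-g\varphi\big)+\varepsilon\int_0^T\!\!\int_{\Gamma_\varepsilon}f(u_\varepsilon,r_\varepsilon)\varphi=\int_{\Omega_\varepsilon(0)}u_\varepsilon^0\varphi(0),\tag{1}$$
$$c_s\,\partial_tr_\varepsilon=\frac1{|\Gamma_{\varepsilon,k}|}\int_{\Gamma_{\varepsilon,k}}f(u_\varepsilon,r_\varepsilon)\ \text{ on cell }k,\qquad r_\varepsilon(0)=r^0_\varepsilon.\tag{2}$$
Here $\varphi\in H^1(Q)$ with $\varphi(T)=0$. By density, $C^1$ test functions give the same notion.

**Assumptions.** These are the assumptions of [WP], where $g$ is called $f^{\mathrm p}$ and the limit equations are printed for $D=I$.

- $c_s>0$, and $D$ is a constant symmetric positive definite matrix.
- $f$ is bounded and Lipschitz on $\mathbb R^2$, with $f\ge0$ for $r\le r_{\min}$ and $f\le0$ for $r\ge r_{\max}$.
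- $g\in L^2(Q)$ is Lipschitz in $x$ on each cell, uniformly in $t$. Hence $g\in L^2(0,T;L^\infty(\Omega))$.
- $r^0_\varepsilon\to r^0$ in $L^2(\Omega)$, and $\mathcal T_\varepsilon(\chi_\varepsilon(0)u^0_\varepsilon)\rightharpoonup 1_{Y_{r^0}}u^0$ in $L^2(\Omega\times Y)$, with $u^0\in L^2(\Omega)$.

**Limit problem.** Find $u\in L^2(0,T;V)$, $u_1\in L^2(Q;H^1_\#(Y_r)/\mathbb R)$ and $r\in W^{1,\infty}(0,T;L^2(\Omega))$ such that
$$c_s\,\partial_tr=f(u,r),\qquad r(0)=r^0,\tag{3}$$
$$\begin{aligned}\int_Q\Big[-\theta(r)u\varphi_t&+\int_{Y_r}D(\nabla u+\nabla_yu_1)\cdot(\nabla\varphi+\nabla_y\varphi_1)\,dy\Big]\\&=\int_Q\big(\theta(r)g-s(r)f(u,r)\big)\varphi+\int_\Omega\theta(r^0)u^0\varphi(0)\end{aligned}\tag{4}$$
for all $\varphi$ as above and all $\varphi_1\in L^2(Q;H^1_\#(Y))$. The subscript $\#$ denotes periodicity.

Let $w_j(r;\cdot)\in H^1_\#(Y_r)/\mathbb R$ solve the cell problem $\int_{Y_r}D(e_j+\nabla w_j)\cdot\nabla\psi=0$ for all $\psi\in H^1_\#(Y_r)$. Put $A(r)e_j=\int_{Y_r}D(e_j+\nabla w_j)$. With $\varphi=0$, (4) says exactly that $u_1=\sum_j\partial_ju\,w_j(r;\cdot)$. With $\varphi_1=0$, and in view of (3), it is then the weak form of the homogenised equation
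$$\partial_t(\theta(r)u)-\operatorname{div}(A(r)\nabla u)=\theta(r)g+c_s\,\partial_t\theta(r)\quad\text{in }L^2(0,T;V'),\tag{5}$$
with no flux through $\partial\Omega$ and $(\theta(r)u)(0)=\theta(r^0)u^0$. Thus the two-scale problem and the homogenised problem are equivalent.

**Theorem.**

**(a)** For each $\varepsilon$, problem (1)–(2) has exactly one solution.

**(b)** Every subsequence has a further subsequence that converges to a solution $(u,u_1,r)$ of (3)–(5) in the following sense. With $\chi=1_{Y_{r(t,x)}}(y)$, and for every $p<\infty$,
$$\mathcal T_\varepsilon(\chi_\varepsilon u_\varepsilon)\to\chi u,\qquad\mathcal T_\varepsilon(\chi_\varepsilon\nabla u_\varepsilon)\rightharpoonup\chi(\nabla u+\nabla_yu_1)\quad\text{in }L^2(Q\times Y),$$
$$r_\varepsilon\to r\ \text{ in }L^\infty(0,T;L^p(\Omega)),\qquad\partial_tr_\varepsilon\to\partial_tr\ \text{ in }L^p(Q).$$

**(c)** Along this subsequence the unfolded gradients converge strongly on $(\tau,T)$ for every $\tau>0$. They converge strongly on $(0,T)$ if and only if the unfolded initial data converge strongly.

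**(d)** If $N\le4$, the limit problem has exactly one solution, and so the whole sequence converges.

The qualifications in (c) and (d) cannot be removed. For (c), take $u^0_\varepsilon=\sin(x_1/\varepsilon^2)$. So the hypothesis on the initial data in [WP] must be read as strong convergence if the gradients are to converge strongly. For (d), the appendix proves the following.

**Proposition.** For each $N\ge5$ there are admissible data, with strongly convergent initial values, for which the limit problem has two solutions and $r_\varepsilon$ does not converge.

Besides textbook tools, we quote two results. Neither involves moving domains.

**(U)** If $v_\varepsilon\rightharpoonup v$ in $L^2(0,T;V)$, then along a subsequence $\mathcal T_\varepsilon\nabla v_\varepsilon\rightharpoonup\nabla v+\nabla_yv_1$ for some $v_1\in L^2(Q;H^1_\#(Y))$. See [A, CDG]; time is a parameter.

**(L)** Let $\mathcal A(t):H^1(O)\to H^1(O)'$ be measurable and uniformly bounded, and satisfy a uniform Gårding inequality. For $h\in L^2(0,T;H^1(O)')$ and $z(0)\in L^2(O)$, the equation $z'+\mathcal Az=h$ has a unique solution in $L^2(0,T;H^1(O))$. It is continuous in $L^2(O)$, and both norms are bounded by those of the data [LM, Chapter 3].

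## 3. Passage to the limit: proof of (b)

Testing (1) with $u_\varepsilon$, as justified in Section 4, gives
$$\frac12\frac d{dt}\|\chi_\varepsilon u_\varepsilon\|^2+\int_\Omega\chi_\varepsilon D\nabla u_\varepsilon\cdot\nabla u_\varepsilon=\int_\Omega\chi_\varepsilon gu_\varepsilon+\varepsilon\int_{\Gamma_\varepsilon}\Big(\frac12\partial_tr_\varepsilon\,u_\varepsilon^2-f(u_\varepsilon,r_\varepsilon)u_\varepsilon\Big).\tag{6}$$

**Cell estimates.** Each ball, dilated about its centre by the factor $1/(2r_{\max})$, stays in its cell. Fix one extension operator from the annulus $\{1<|y|<1/(2r_{\max})\}$ into the unit ball that is bounded in $L^2$ and $H^1$ and preserves constants. Rescaled copies of it extend $u_\varepsilon$ to $\Omega$. We keep the name $u_\varepsilon$. By scaling and Poincaré's inequality,
$$\|u_\varepsilon\|\le C\|\chi_\varepsilon u_\varepsilon\|,\qquad\|\nabla u_\varepsilon\|\le C\|\chi_\varepsilon\nabla u_\varepsilon\|.\tag{7}$$

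Give the unit sphere $S$ its probability measure. For $v\in V$ and $\omega\in S$, put $\gamma_\varepsilon v(x,\omega)=\mathcal T_\varepsilon v(x,y_c+r_\varepsilon\omega)$. Then
$$\varepsilon\int_{\Gamma_\varepsilon}v=\int_{\Omega\times S}s(r_\varepsilon)\gamma_\varepsilon v,\qquad\|\mathcal T_\varepsilon v-v\|_{L^2(\Omega\times Y)}+\|\gamma_\varepsilon v-v\|_{L^2(\Omega\times S)}\le C\varepsilon\|\nabla v\|.\tag{8}$$
For the inequality, compare each function with the cell mean of $v$, using the Poincaré and trace inequalities. The trace constant is uniform for radii in $R$, by scaling. Since $\mathcal T_\varepsilon\chi_\varepsilon=1_{Y_{r_\varepsilon}}$ and $|Y_{r_\varepsilon}|\ge\theta(r_{\max})$, it follows that
$$\|v\|\le C\|\chi_\varepsilon v\|+C\varepsilon\|\nabla v\|.\tag{9}$$

**Step 1: bounds.** By (2), $|\partial_tr_\varepsilon|\le\|f\|_\infty/c_s$. By (7) and (8), the right side of (6) is at most
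$$C\big(1+\|g\|^2+\|\chi_\varepsilon u_\varepsilon\|^2+\varepsilon^2\|\chi_\varepsilon\nabla u_\varepsilon\|^2\big).$$
For small $\varepsilon$, Gronwall's lemma and (7) bound $u_\varepsilon$ in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$. Then (1) and (8) bound $\partial_t(\chi_\varepsilon u_\varepsilon)$ in $L^2(0,T;V')$. Also $\|\chi_\varepsilon(t)-\chi_\varepsilon(t')\|^2\le C|t-t'|$.

**Step 2: the concentration.** The embedding $L^2\subset V'$ is compact. By Step 1 and Arzelà–Ascoli, along a subsequence,
$$u_\varepsilon\rightharpoonup u\ \text{ in }L^2(0,T;V),\qquad\chi_\varepsilon\to\vartheta,\quad\chi_\varepsilon u_\varepsilon\to m\ \text{ in }C([0,T];V').$$
Moreover $\chi_\varepsilon\to\vartheta$ weakly-$*$ in $L^\infty(Q)$. For $\varphi\in C_c^\infty(Q)$,
$$\int_Qm\varphi=\lim\int_0^T\langle\chi_\varepsilon,u_\varepsilon\varphi\rangle=\int_Q\vartheta u\varphi,$$
so $m=\vartheta u$. Therefore
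$$\int_Q\chi_\varepsilon(u_\varepsilon-u)^2=\int_0^T\langle\chi_\varepsilon u_\varepsilon,u_\varepsilon-2u\rangle+\int_Q\chi_\varepsilon u^2\ \longrightarrow\ -\int_Qmu+\int_Q\vartheta u^2=0.$$
By (9), $u_\varepsilon\to u$ in $L^2(Q)$. By (8), $\mathcal T_\varepsilon u_\varepsilon$ and $\gamma_\varepsilon u_\varepsilon$ also converge strongly to $u$.

**Step 3: the radii.** For almost every $x$, let $r(\cdot,x)$ solve the ordinary differential equation (3). The sign conditions keep it in $R$. Equation (2) reads $c_s\partial_tr_\varepsilon=\int_Sf(\gamma_\varepsilon u_\varepsilon,r_\varepsilon)$, so
$$|\partial_t(r_\varepsilon-r)|\le C|r_\varepsilon-r|+C\int_S|\gamma_\varepsilon u_\varepsilon-u|.$$
Gronwall's lemma gives $r_\varepsilon\to r$ in $H^1(0,T;L^2(\Omega))$. The radii and their time derivatives are uniformly bounded, so the convergences in (b) hold for all $p<\infty$. In particular $\mathcal T_\varepsilon\chi_\varepsilon=1_{Y_{r_\varepsilon}}\to\chi$ boundedly and in measure, and $\vartheta=\theta(r)$.

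**Step 4: the equation.** Multiply the convergences given by Step 2 and (U) by $\mathcal T_\varepsilon\chi_\varepsilon$. This yields the first two convergences in (b).

Now test (1) with $\varphi+\varepsilon\varphi_1(t,x,x/\varepsilon)$, where $\varphi_1\in C_c^\infty(Q;C^\infty_\#(Y))$, and unfold. Each volume integral pairs a weakly convergent sequence with a strongly convergent one. By (8), the surface term is
$$\int_{Q\times S}s(r_\varepsilon)f(\gamma_\varepsilon u_\varepsilon,r_\varepsilon)\gamma_\varepsilon\varphi+O(\varepsilon)\ \longrightarrow\ \int_Qs(r)f(u,r)\varphi.$$
The limit is (4), which extends to all $\varphi_1$ by density. ∎

## 4. Fixed $\varepsilon$: proof of (a) and (6)

In this section constants may depend on $\varepsilon$, and we drop that index.

Let $b$ be a smooth radial field about $y_c$, compactly supported in $Y$, equal to the outward unit vector where $|y-y_c|\in R$. Its flow $\Phi_r$ at time $r-r_{\min}$ maps $Y_{r_{\min}}$ onto $Y_r$. Applied in each cell, it gives a diffeomorphism $\Phi(t):O\to\Omega_\varepsilon(t)$. Here $O$ is the pore space with all radii equal to $r_{\min}$, and $\Sigma=\bigcup_k\Sigma_k$ is its inner boundary. Put
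$$\Psi=D_x\Phi,\quad J=\det\Psi,\quad B=J\Psi^{-1}D\Psi^{-\top},\quad\mathbf v=\Psi^{-1}\Phi_t=\varepsilon r'\,b(x/\varepsilon),$$
with $b$ extended periodically. The functions $J$ and $B$ are smooth in $x$ and in the finitely many radii $r_k$. On $\Sigma$ the surface Jacobian equals $J$.

For $\hat u=u\circ\Phi$ and $z=J\hat u$, problem (1)–(2) becomes
$$\langle z',\psi\rangle+\int_O\big(B\nabla(z/J)+z\mathbf v\big)\cdot\nabla\psi=\int_OJ(g\circ\Phi)\psi-\varepsilon\int_\Sigma Jf(\zeta,r)\psi,\tag{10}$$
$$c_sr_k'=|\Sigma_k|^{-1}\int_{\Sigma_k}f(\zeta,r_k),\tag{11}$$
for all $\psi\in H^1(O)$, with given initial values and with $\zeta=\hat u|_\Sigma$.

Take any $\zeta\in L^2((0,T)\times\Sigma)$. Equation (11) has a unique solution, which stays in $R$ and has $|r_k'|\le\|f\|_\infty/c_s$. Then (L) solves (10). The solution is bounded in $C([0,T];L^2)\cap L^2(0,T;H^1)$ independently of $\zeta$. We need a unique fixed point of the map $\zeta\mapsto\hat u|_\Sigma$.

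Take two inputs that agree up to time $t_0$. Write $\delta$ for differences, and let $\rho$ be the norm of $\delta\zeta$ in $L^2((t_0,t_0+\tau)\times\Sigma)$. On this time interval, Gronwall's lemma gives $\sup|\delta r|+\|\delta r'\|_{L^2}\le C\rho$. The difference $\delta z$ solves the linear equation of the first input, with a right side whose norm in $H^1(O)'$ is at most
$$C\Big(|\delta r|\big(1+\|g\|+\|z_2\|_{H^1}\big)+|\delta r'|\,\|z_2\|+\|\delta\zeta\|_{L^2(\Sigma)}\Big).$$
By (L), $\delta z$ is bounded by $C\rho$ in $L^\infty_tL^2\cap L^2_tH^1$, and hence so is $\delta\hat u$. The trace inequality $\|v\|_{L^2(\Sigma)}^2\le C\|v\|\,\|v\|_{H^1}$ gives
$$\|\delta\hat u\|^2_{L^2((t_0,t_0+\tau)\times\Sigma)}\le C\sqrt\tau\,\rho^2.$$
Here $C$ does not depend on $t_0$ or on the inputs. Banach's fixed-point theorem on successive intervals of a fixed small length proves (a).

To obtain (6), take $\psi=\hat u$ in (10). We have $\langle z',z/J\rangle=\frac12\frac d{dt}\int J\hat u^2+\frac12\int J_t\hat u^2$. Liouville's formula $J_t=\operatorname{div}(J\mathbf v)$ gives
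$$\frac12\int_OJ_t\hat u^2+\int_Oz\mathbf v\cdot\nabla\hat u=\frac12\int_O\operatorname{div}(J\mathbf v\hat u^2)=-\frac\varepsilon2\int_\Sigma Jr'\hat u^2.$$
Changing variables back yields (6). ∎

## 5. Strong gradients and uniqueness

Pulling the cell problem back by $\Phi_r$ shows that $A$ is smooth in $r$. It is symmetric, and
$$e\cdot A(r)e=\min_{\psi\in H^1_\#(Y_r)}\int_{Y_r}D(e+\nabla\psi)\cdot(e+\nabla\psi).\tag{12}$$
This is positive for $e\ne0$, because $Y_r$ is connected and $e\cdot y$ is not periodic. So for any solution of (3) and (5), the following lemma applies to $w=u-c_s$, with $\vartheta=\theta(r)$, $a=A(r)$ and $h=\theta(r)g$.

**Lemma.** Let the scalar $\vartheta$ and the symmetric matrix $a$ be bounded and uniformly positive on $Q$, with bounded time derivatives. Let $h\in L^2(0,T;L^\infty)$ and $w^0\in L^2$. The no-flux problem
$$\partial_t(\vartheta w)-\operatorname{div}(a\nabla w)=h,\qquad w(0)=w^0,$$
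has exactly one weak solution in $L^2(0,T;V)$. It satisfies
$$w\in C([0,T];L^2),\qquad\sqrt t\,w_t\in L^2(Q),\qquad t^{N/4}\|w(t)\|_\infty\to0\ \text{ as }t\to0.$$

*Proof.* For $w^0\in V$ and $h\in L^2(Q)$, test the Galerkin equations with $w$, $w_t$ and $tw_t$. This gives a solution in $H^1(Q)$ with
$$\sup_t\|w\|^2+\int_0^T\big(\|\nabla w\|^2+t\|w_t\|^2\big)\le C\big(\|w^0\|^2+\|h\|_{L^2(Q)}^2\big).$$
Density extends this to $w^0\in L^2$. The same construction solves the backward problem $-\vartheta\psi_t-\operatorname{div}(a\nabla\psi)=v$, $\psi(T)=0$, in $H^1(Q)$. If $v$ is the difference of two weak solutions, testing its equation with $\psi$ gives $\int_Qv^2=0$.

If $w^0$ is bounded, so is $w$. Indeed, test with $(\pm w-K(t))_+$, where $K(0)=\|w^0\|_\infty$ and $K'=C(K+\|h\|_\infty)$.

Now let $h=0$. We follow Nash [N]. Let $\psi$ solve the homogeneous backward equation on $(0,t)$, with $\|\psi(t)\|_1=1$. For every forward solution $w$, the integral $\int\vartheta w\psi$ is constant in time. By duality with the bound just proved, $\|\psi\|_1\le C$ at all earlier times. Put $y(\sigma)=\int\vartheta\psi^2$ at time $t-\sigma$. Nash's inequality $\|\psi\|^{2+4/N}\le C\|\psi\|_V^2\|\psi\|_1^{4/N}$ gives $y'\le Cy-cy^{1+2/N}$. Hence $\|\psi(0)\|\le Ct^{-N/4}$, and by duality $\|w(t)\|_\infty\le Ct^{-N/4}\|w^0\|$.

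For the last assertion, split $w^0$ into a bounded part and a part that is small in $L^2$. ∎

### Proof of (c)

Put $Z_\varepsilon=\mathcal T_\varepsilon(\chi_\varepsilon\nabla u_\varepsilon)-\chi(\nabla u+\nabla_yu_1)$ and
$$\mathcal E_\varepsilon(t)=2\int_0^t\!\!\int_{\Omega\times Y}DZ_\varepsilon\cdot Z_\varepsilon,\qquad d_\varepsilon(t)=\|\chi_\varepsilon(u_\varepsilon-u)(t)\|^2.$$
By the lemma we may test (5) with $u$. This gives
$$\frac12\frac d{dt}\int\theta u^2+\int A\nabla u\cdot\nabla u=\int\theta gu+\int s(r)\Big(\frac12r_tu^2-f(u,r)u\Big).$$
Subtract this from (6) and integrate over $(0,t)$. The difference of the right sides tends to zero by Steps 2 and 3. On the left, use $Z_\varepsilon\rightharpoonup0$, together with the weak convergences $\chi_\varepsilon u_\varepsilon\to\theta u$ and $\chi_\varepsilon\to\theta$, which hold at every time. Expanding the squares gives
$$d_\varepsilon(t)+\mathcal E_\varepsilon(t)=d_\varepsilon(0)+o(1)\qquad\text{for every }t,$$
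with a uniformly bounded error. Average this over $t\in(0,\tau)$, recalling that $\int_0^Td_\varepsilon\to0$, and also take $t=T$. We obtain
$$d_\varepsilon(0)-o(1)\le\mathcal E_\varepsilon(\tau)\le\mathcal E_\varepsilon(T)\le d_\varepsilon(0)+o(1).$$
Both assertions follow, since $d_\varepsilon(0)\to0$ means strong convergence of the unfolded initial data. ∎

### Proof of (d)

Let $(u,r)$ and $(\tilde u,\tilde r)$ be solutions. Put $w=u-c_s$, $v=\tilde u-u$ and $\phi(t)=\int_0^t|v|$, and write $\delta$ for differences of coefficients. By (3),
$$|\delta\theta|+|\delta A|\le C\phi,\qquad|\partial_t\delta\theta|\le C(|v|+\phi).$$
By (5),
$$\partial_t(\tilde\theta v)-\operatorname{div}(\tilde A\nabla v)=g\,\delta\theta-\partial_t(w\,\delta\theta)+\operatorname{div}(\delta A\,\nabla w).$$
Let $X^2=\sup_{t\le\tau}\|v\|^2+\int_0^\tau\|v\|_V^2$ and $H=|w_t|+|w|+|g|$. Testing with $v$ gives
$$X^2\le C\int_0^\tau\!\!\int_\Omega\big(H\phi|v|+|w|v^2+\phi^2|\nabla w|^2\big).\tag{13}$$
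Since $N\le4$, we have $V\subset L^4$, and the lemma gives
$$\eta:=\|\sqrt t\,H\|_{L^2((0,\tau)\times\Omega)}+\sup_{t\le\tau}t\|w(t)\|_\infty\to0\quad\text{as }\tau\to0.$$
The Cauchy–Schwarz and Hardy inequalities give $\|\phi(t)\|_V\le\sqrt t\,X$ and $\int_0^\tau t^{-2}\|\phi\|_V^2\le4X^2$.

The first term of (13) is at most $C\int_0^\tau\|H\|\,\|\phi\|_V\|v\|_V\le C\eta X^2$.

The second is at most $C\big(K\tau+\sup_t\|(|w|-K)_+\|\big)X^2$ for any $K>0$. The supremum tends to $0$ as $K\to\infty$, because $w\in C([0,T];L^2)$.

For the third, test the equation for $w$ at a fixed time with $\phi^2w$, truncating $\phi$ first. This gives
$$\|\phi\nabla w\|^2\le C\big(\|w\|_\infty^2+\|w\|_\infty\|H\|\big)\|\phi\|_V^2,$$
whose time integral is at most $C\eta^2X^2$.

Choose $K$ large and then $\tau$ small. Then (13) forces $X=0$. The solutions are continuous in $L^2$, so we can restart at the last time up to which they agree. Hence they agree on $[0,T]$. The theorem is proved. ∎

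## Appendix. Uniqueness fails for $N\ge5$

We prove the Proposition. The initial value is a sum of concentric packets at rapidly decreasing scales, all even in $x_1$. If the radii are asymmetric when a packet spreads, the packet leaves a dipole behind. That dipole makes the radii asymmetric before the next larger packet arrives. So an arbitrarily small seed breaks the symmetry at a fixed scale.

### The data

Take $\Omega=(-1,1)^N$, $1/\varepsilon\in\mathbb N$, $g=0$, $c_s=1$, and $D$ scalar. By cubic symmetry, $A(r)=a(r)I$. By (12), $a$ is strictly decreasing: the nonconstant harmonic function $y_1+w_1$ has positive energy in every annulus. Choose $r_*$ inside $R$ with $a'(r_*)<0$, and choose $D$ so that $a(r_*)=\theta(r_*)$. A rescaling of time would restore $D=1$.

Let all initial radii be $r_*$. Let $F(w)=\max(-1,\min(1,w))$, and let $f(u,r)$ be $F(u-1)$ times a cutoff in $r$ that equals $1$ near $r_*$. For small $T$, the limit problem for $w=u-1$ is
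$$\partial_t((1+\beta)w)=\operatorname{div}((1+\alpha)\nabla w),\qquad r_t=F(w),\tag{A1}$$
where $\alpha=a(r)/a(r_*)-1$ and $\beta=\theta(r)/\theta(r_*)-1$. Here $|\alpha|+|\beta|\le\min(Ct,\frac14)$, $|\beta_t|\le C$ and $a'(r)\le-c$.

Write $x=(x_1,x')$ and $x^*=(-x_1,x')$. Let $G_n$ be the heat kernel on $\mathbb R^n$, and let $P=-\partial_1G_N$ be the dipole. Put $\gamma=1/(20N)$, $k=40N$, $K=\{1\le|x'|\le2\}$, and
$$W=\pm\,\partial_1^{2k}G_1(1+t,x_1)\,(e^{t\Delta}1_K)(x'),\qquad\xi=\frac1{32}\Big(\frac{x_1^2}{1+t}+\frac{\operatorname{dist}(x',K)^2}t\Big).$$
The function $W$ solves the heat equation and is even in $x_1$ and in $x'$. Choose the sign and $c_0>0$ so that $\partial_1W>0$ for $0<x_1<c_0$ and all $t>0$. The heat kernel formula gives
$$\begin{gathered}|W|+\sqrt t\,|\nabla W|+t|W_t|\le C(1+t)^{-k}e^{-2\xi},\\|W|\ge c(1+t)^{-k-N/2}\,\big|\mathsf H(x_1/\sqrt{1+t})\big|\,e^{-16\xi}.\end{gathered}\tag{A2}$$
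Here $\mathsf H$ is a rescaled Hermite polynomial, so its zeros are simple. For the lower bound, integrate over the part of $K$ within distance $\min(1,\sqrt t)$ of a point nearest to $x'$.

Fix a small $\ell_0$ and define
$$\ell_j^{1-\gamma}=\ell_{j-1},\quad\lambda_j=\ell_j^{-\gamma},\quad L_j=\log(1/\ell_j),\quad M_j=\ell_j^{-2}\lambda_j^{N+1}L_j^{N+4},$$
$$w^0=\sum_{j\ge0}M_jW(0,x/\ell_j),\qquad w^0_J=\sum_{j\le J}M_jW(0,x/\ell_j)+P(\ell_J^\gamma,x/\ell_J).$$
The last term is the seed. Since $N\ge5$, we have $\sum_jM_j\ell_j^{N/2}<\infty$, and $w_J^0\to w^0$ in $L^2$.

"At level $j$" means in the variables $(t/\ell_j^2,x/\ell_j)$, with the index $j$ dropped. There $|\alpha|+|\beta|\le C\ell^2t$, $|\beta_t|\le C\ell^2$ and $r_t=\ell^2F(w)$. Put $I=(L^{-N-4},L)$ and
$$p_j=-\ell^{-2}\int_0^{1/\ell}\!\!\int_{\Omega/\ell}\alpha\,\partial_1W,\qquad\text{so that }|p_j|\le C.$$
The symbol $\lesssim$ hides a factor $CL^C$. *Negligible* means $O(\ell^\sigma)$ for some $\sigma>0$. All constants are independent of $j$, $J$ and $\ell_0$.

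**Claim.** If $\ell_0$ is small, every solution of (A1) with initial value $w_J^0$ that is even in $x'$ satisfies $p_j\ge L_j^{-N-4}$ for all $j\le J$.

Regard $\alpha$ and $\beta$ as given. By the lemma, $w$ is the sum of the terms $M_jz_j$ and the evolved seed, where $z_j$ solves the linear equation with initial value $W(0,x/\ell_j)$.

### Step 1: a packet is close to a heat flow

At level $j$, the error $E=z_j-W$ vanishes initially and solves
$$\partial_t((1+\beta)E)-\operatorname{div}((1+\alpha)\nabla E)=-\partial_t(\beta W)+\operatorname{div}(\alpha\nabla W).$$
There is also a boundary flux $-\partial_\nu W$. For $t\le1/\ell$ it is $O(e^{-c/\ell})$, even after multiplication by $e^\xi$.

As in [Ar], test with $Ee^{2\xi}$, truncating $\xi$ first. Since $-\xi_t=8|\nabla\xi|^2$, the left side controls $e^{2\xi}(|\nabla E|^2+E^2|\nabla\xi|^2)$. By (A2), $e^\xi\partial_t(\beta W)$ is $O(\ell^2)$ in $L^1_tL^2_x$, and $e^\xi\alpha\nabla W$ is $O(\ell^2)$ in $L^2_{t,x}$. Hence, on $0<t\le1/\ell$,
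$$\sup_t\|e^\xi E\|+\|\nabla E\|_{L^2_{t,x}}\le C\ell^2.\tag{A3}$$

### Step 2: a packet leaves a dipole

We show that, at level $j$,
$$\|z_j-\ell^2p_jP\|_{L^2(\lambda^2I\times\Omega/\ell)}\lesssim\ell^2\lambda^{-N/2-1}.\tag{A4}$$
Take $h$ of norm $1$ in this space, extended by zero. Solve the Neumann problem $-\psi_t-\Delta\psi=h$ with $\psi(\lambda^2L)=0$. Then
$$\|\psi_t\|_{L^2_{t,x}}\le1,\qquad\sup_t\|\psi\|+\|\nabla\psi\|_{L^2_{t,x}}\lesssim\lambda.$$
For $t\le t_1:=\lambda^2L^{-N-4}/2$, heat smoothing gives $|\nabla^n\psi|\lesssim\lambda^{1-N/2-n}$ for $n\le3$. Up to exponentially small boundary terms,
$$\iint z_jh=\iint Wh+\iint\big(\beta z_j\psi_t-\alpha\nabla z_j\cdot\nabla\psi\big).$$
On the right, replace $z_j$ by $W$, drop $\iint Wh$, and drop the times $t>t_1$. By (A2), (A3) and $\lambda^{-2k}=\ell^4$, the total error is $\lesssim\ell^4\lambda^N\le\ell^2\lambda^{-N/2-1}$.

For $t\le t_1$ we have
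$$|\psi_t|+|\nabla\psi-\nabla\psi(0,0)|\lesssim\lambda^{-N/2-1}(1+t+|x|).$$
So, within the error allowed in (A4), only $-\nabla\psi(0,0)\cdot\iint\alpha\nabla W$ remains. By evenness in $x'$ and (A2), this is $\ell^2p_j\,\partial_1\psi(0,0)$, within the same error. By the method of images, $\partial_1\psi(0,0)=\iint hP$ up to an exponentially small term. This proves (A4).

### Step 3: the full solution at level $j$

On $\mathcal R=I\times\{|x|\le L\}$ we claim that
$$w=MW+qP+ME+(\text{a term negligible in }L^2(\mathcal R)),\tag{A5}$$
where $q=L_{j+1}^{N+4}p_{j+1}$ if $j<J$, and $q=1$ if $j=J$.

*The next smaller term.* If $j<J$, rescaling (A4) gives
$$\|M_{j+1}z_{j+1}-qP\|_{L^2(I\times\Omega/\ell)}\lesssim1/\lambda_{j+1}.$$
If $j=J$, Step 1 without the weight shows that the evolved seed is negligibly far from $P(t+\ell^\gamma,x)$ in the same norm, and hence from $P$.

*Still smaller terms.* Let $j<i\le J$. By what we just proved, the term next smaller than packet $i$ has spatial norm at most $CL_i^C$ at level $i$, at some time in $I_i$. That time precedes the window of level $j$. By the energy estimate, its norm at level $j$ is at most $C(\ell_i/\ell_j)^{N/2}L_i^C$ throughout $I$. Since $\ell_i/\ell_j\le\ell_i^\gamma$, the sum over $i$ is negligible.

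*Larger packets.* At a level $i<j$, the set $\mathcal R$ lies where $\xi\ge c\lambda_j^2/L_j$. So these packets are negligible by (A2) and (A3).

### Step 4: downward induction on $j$

By the induction hypothesis, or by definition if $j=J$, we have $1\le q\lesssim1$. Write
$$\alpha(t,x^*)-\alpha(t,x)=\mu(t,x)\big(r(t,x)-r(t,x^*)\big),\qquad c\le\mu\le C.$$
Since $\partial_1W$ is odd in $x_1$ and $r_t=\ell^2F(w)$,
$$p_j=\int_0^{1/\ell}\!\!\int_{x_1>0}\big[F(w(t,x))-F(w(t,x^*))\big]\kappa,\qquad\kappa(t,x)=\int_t^{1/\ell}\mu\,\partial_1W\,dt'.$$
By (A2), $|\kappa|\le C(1+t+|x|^2)^{1-k}$. So the complement of $\mathcal R$ contributes $O(L^{-N-4})$.

For real $b\neq0$, $d$, $\delta$, and for $0\le\eta\le1$,
$$|F(b+d+\delta)-F(b+d)|\le4|\delta|\Big(\frac{1+|d|}{|b|}\Big)^\eta.\tag{A6}$$
If $|b|\le2(1+|d|)$, this follows from the Lipschitz bound. Otherwise the left side is at most $2$, and it vanishes unless $|\delta|\ge|b|/2$.

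We may drop the last term of (A5), since $F$ is Lipschitz. To drop $ME$, use (A6) with $b=MW$, $d=qP$ and $\eta=1/16$. By (A2), (A3) and the local square integrability of $|\mathsf H|^{-1/16}$, the cost is
$$\lesssim M^{15/16}\ell^2\lesssim\ell^{1/8}\lambda^{N+1},$$
which is negligible. The remaining integrand is $[F(MW+qP)-F(MW-qP)]\,\kappa$.

Where $x_1\ge c_0$, we have $\xi\le C|x|^2/t$. Hence $|qP|\lesssim e^{-16\eta\xi}$ on this part of $\mathcal R$, for a small fixed $\eta>0$. By (A2) and (A6) with $d=0$, this part contributes $\lesssim M^{-\eta}$, which is negligible.

Where $0<x_1<c_0$, the integrand is nonnegative. On the box $t\in(L^{-2},2L^{-2})$, $x\in(L^{-1},2L^{-1})^N$, we have
$$M|W|\le CMe^{-cL^2}\le1,\qquad qP\ge2,\qquad\kappa\ge c/L.$$
Therefore $p_j\ge cL^{-N-3}-CL^{-N-4}\ge L^{-N-4}$. This proves the Claim.

### Conclusion

The quantity $p_0$ is a continuous function of the radius in $L^2(Q)$. It changes sign under the reflection $x\mapsto x^*$.

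Fix $J$ and solve the microscopic problem with initial concentration $1+w^0_J$. By (a), the solutions are even in $x'$. By (b) and the Claim, there are arbitrarily small $\varepsilon$ with $p_0(r_\varepsilon)\ge L_0^{-N-4}/2$. Choose such values $\varepsilon_J\downarrow0$, and reflect the data when $J$ is odd.

Since $w^0$ is even in $x_1$, the resulting initial data converge strongly two-scale to $1_{Y_{r_*}}(1+w^0)$. But $p_0(r_{\varepsilon_J})$ alternates in sign and stays away from zero. Hence $r_{\varepsilon_J}$ does not converge, and (b) yields two different solutions of the same limit problem. ∎
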